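\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newcounter{theo}
\newtheorem{thr}{Theorem}
\newtheorem{lmm}[theo]{Lemma}
\newtheorem{stm}[theo]{Statement}
\newtheorem{crl}[theo]{Corollary}
\newtheorem{prp}[theo]{Proposition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{rmrk}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Ob}{\mathcal{O}}
\newcommand{\M}{\mathscr{M}_{\sigma^2}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\SL}{\mathrm{PSL}(2,\R)}
\newcommand{\Ls}{\mathsf{L}_\sigma}
\newcommand{\ds}{\mathsf{d}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\mathop{}\!\mathrm{d}}

\title{Sharp Large Deviations of the Schwarzian Field Theory}
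\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We sharpen the large deviations principle for the Schwarzian measure on $\Diff^1(\T)/\SL$. We prove two-sided bounds for all Borel sets at a fixed temperature, and deduce the principle in every norm which is finite with positive probability. We obtain asymptotic expansions to all orders, both for Laplace integrals and for probabilities of smooth domains. We also identify the action as the Onsager--Machlup functional at every temperature. The proofs rest on global coordinates, given by logarithms of cross-ratios, in which the action is uniformly convex and the measure is log-concave.
\end{abstract}

\section{Introduction and main results}
\subsection{Introduction}

The Schwarzian Field Theory describes the low-energy behaviour of the Sachdev--Ye--Kitaev model and the boundary fluctuations of Jackiw--Teitelboim gravity \cite{MS,MSY}. Its field is a diffeomorphism $\phi$ of the circle $\T=\R/\mathbb Z$, taken modulo post-composition with M\"obius maps. At temperature $\sigma^2$ its formal weight is $\exp(-\I(\phi)/\sigma^2)$, where
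\[
\I(\phi)=\frac12\int_\T\Big[(\log\phi')'^{\,2}-4\pi^2\phi'^{\,2}\Big]\d t
\]
if $\log\phi'\in H^1(\T)$, and $\I(\phi)=\infty$ otherwise. Following a proposal of Belokurov and Shavgulidze \cite{BS}, Bauerschmidt, Losev and Wildemann \cite{BLW} constructed the corresponding measure $\M$ on $\Diff^1(\T)/\SL$. Its total mass is $\mathcal Z(\sigma^2)=(2\pi/\sigma^2)^{3/2}e^{2\pi^2/\sigma^2}$. Its basic observables are the M\"obius invariant cross-ratios
\[
\Ob(\phi;s,t)=\frac{\pi\sqrt{\phi'(s)\phi'(t)}}{\sin\big(\pi[\phi(t)-\phi(s)]\big)},\qquad s<t<s+1,
\]
whose correlation functions were computed in \cite{LosevCorr} for non-crossing chords $(s,t)$.

Losev \cite[Theorem 1]{LosevLDP} proved that, as $\sigma\to0$, the measures $\M$ satisfy a large deviations principle in the $C^1$ topology with good rate function $\I$. To our knowledge this is still the strongest general result on the low-temperature limit. Later work treats high temperatures \cite{LosevHigh}, other surfaces \cite{GS} and the geometry of the action \cite{VWW}. Losev's theorem is confined to one topology, to logarithmic accuracy, and to the limit $\sigma\to0$. Here we remove all three restrictions.
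\begin{enumerate}
\item We bound the measure of any Borel set from both sides in terms of the action, without passing to a limit (Theorem~\ref{thrFixed}).
\item We prove the principle in every norm in which the measure can be considered at all (Theorem~\ref{thrLDP}). For $\log\phi'$ this includes all H\"older exponents below $1/2$ and the borderline L\'evy modulus.
\item We find the prefactor and expand to all orders (Theorem~\ref{thrSharp}). This covers correlation functions of crossing chords.
\item We recover the action from the measure at a single temperature (Theorem~\ref{thrOM}).
\end{enumerate}

The main tool is a change of coordinates. The function $t\mapsto\log\Ob(\phi;0,t)$ identifies the quotient with a Banach space. There the action is uniformly convex, and the measure has an explicit density with respect to a Gaussian (Theorem~\ref{thrRep}).

Several ingredients come from earlier work. In physics, $-2\log\Ob$ is a renormalised geodesic length, and it is known to evolve by Liouville quantum mechanics \cite{BAK,HJ,LS}. Such lengths are also the gluing coordinates in \cite{GS}. Our rigorous form of this picture relies on a theorem of Matsumoto and Yor \cite{MY}. The use of the Pr\'ekopa--Leindler inequality for deviation bounds goes back to Maurey \cite{Maurey}. For Wiener measure, large deviations in H\"older norms are due to \cite{BBK}, and the Laplace method that we follow is that of \cite{ER,Az,BA}. An analogue of Theorem~\ref{thrOM} for SLE loops is proved in \cite{CW}.

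\subsection{Main results}
\subsubsection{Cross-ratio coordinates}

Let $C_0$ be the space of continuous functions on $[0,1]$ which vanish at both ends, and let $H=H^1_0[0,1]$. Put
\[
w(t)=\frac{\pi^2}{\sin^2\pi t},\qquad V(x)=e^{-2x}-1+2x,\qquad R(x)=V(x)-2x^2 .
\]

\begin{defn}
For $\phi\in\Diff^1(\T)/\SL$ and $y\in H$ let
\[
Y_\phi(t)=\log\frac{\pi}{\sin\pi t}-\log\Ob(\phi;0,t),\qquad J(y)=2\int_0^1\big[y'^{\,2}+wV(y)\big]\d t .
\]
On $C_0\setminus H$ we set $J=\infty$.
\end{defn}

\begin{prp}\label{prpChart}
The map $\phi\mapsto Y_\phi$ is a homeomorphism from $\Diff^1(\T)/\SL$ onto $C_0$, and $\I(\phi)+2\pi^2=J(Y_\phi)$ for every $\phi$.
\end{prp}

Since $V$ is convex and nonnegative, $J$ is uniformly convex on $H$. In particular, the inequality $\I\ge-2\pi^2$ of \cite[Theorem 2]{LosevLDP} holds with the remainder $2\int Y_\phi'^{\,2}$.

We write $\Prob_\sigma$ for the law of $Y=Y_\phi$ under $\mathcal Z(\sigma^2)^{-1}\M$, and $\E_\sigma$ for its expectation. We split the action as $J(y)=\frac12|y|_H^2+U(y)$, where
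\[
|y|_H^2=4\int_0^1\big[y'^{\,2}+2wy^2\big]\d t,\qquad U(y)=2\int_0^1wR(y)\d t .
\]
Let $\eta$ be the centred Gaussian process with Cameron--Martin space $(H,|\cdot|_H)$. Explicitly,
\[
\E\,\eta(s)\eta(t)=\frac{(1-\pi s\cot\pi s)\big(1+\pi(1-t)\cot\pi t\big)}{4\pi^2},\qquad s\le t,
\]
which is the propagator of the linearised theory, cf.\ \cite{MSY}. Let $\gamma_\sigma$ be the law of $\sigma\eta$. Finally, let $E\subset C_0$ be the closure of $H$ in the H\"older norm $\|\cdot\|_E$ of exponent $2/5$. The measures $\gamma_\sigma$ are carried by $E$, and $U$ is smooth on $E$, see Section~\ref{sectNotation}.

\subsubsection{Large deviations}

For a Borel set $A\subset C_0$ put $\Ls(A)=\sigma\sqrt{-\log\Prob_\sigma(A)}$. Our main estimate holds at every temperature.

\begin{thr}\label{thrFixed}
Let $\sigma,\delta>0$, and let $B\subset\{\|y\|_\infty\le\delta\}$ be a Borel set with $\Ls(B)\le1$. Then for every Borel set $A\subset C_0$,
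\[
e^{-\delta}\inf_{h\in A-B}\sqrt{J(h)}-6\,\Ls(B)\ \le\ \Ls(A)\ \le\ e^{\delta}\inf_{h:\,h+B\subset A}\sqrt{J(h)}+4\,\Ls(B).
\]
\end{thr}

\begin{defn}
Let $N:C_0\to[0,\infty]$ be a lower semicontinuous extended norm with $N\ge\|\cdot\|_\infty$, and let $C_N=\{N<\infty\}$. We call $N$ \emph{admissible} if $\Prob_\sigma(C_N)>0$ for some $\sigma>0$. We write
\[
A^{+\delta}=A+\{N\le\delta\},\qquad A^{-\delta}=\big\{h:\ h+\{N\le\delta\}\subset A\big\}.
\]
\end{defn}

The space $C_N$ need not be separable. Borel sets are always those of $C_0$.

\begin{thr}\label{thrLDP}
Let $N$ be admissible. Then $\Prob_\sigma(C_N)=1$ for all $\sigma$, and the following hold.
\begin{enumerate}
\item There is $M>0$ such that for all $\sigma\in(0,1]$ and all Borel sets $A$,
\[
e^{-M\sigma}\inf_{A^{+M\sigma}}\sqrt J-6\sigma\ \le\ \Ls(A)\ \le\ e^{M\sigma}\inf_{A^{-M\sigma}}\sqrt J+4\sigma .
\]
\item The level sets of $J$ are compact in $(C_N,N)$. For Borel $A\subset C_N$, with interior and closure taken with respect to $N$,
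\[
-\inf_{A^\circ}J\le\liminf_{\sigma\to0}\sigma^2\log\Prob_\sigma(A)\le\limsup_{\sigma\to0}\sigma^2\log\Prob_\sigma(A)\le-\inf_{\overline A}J .
\]
\item If $\eps\to0$ and $\eps/\sigma\to\infty$, then the same bounds hold for $(\sigma/\eps)^2\log\Prob_\sigma(\eps A)$, with $\frac12|\cdot|_H^2$ in place of $J$.
\end{enumerate}
\end{thr}

\begin{rmrk}
For $N=\|\cdot\|_\infty$, part 2 is \cite[Theorem 1]{LosevLDP}, by Proposition~\ref{prpChart}. That theorem is not used below. Admissibility cannot be weakened, since otherwise $C_N$ is a null set. The scale $M\sigma$ in part 1 is also optimal: for $\delta=o(\sigma)$ the set $A=\{N\le\delta\}$ has $0\in A^{-\delta}$, while $\Prob_\sigma(A)\to0$ by Theorem~\ref{thrRep}. We have not optimised the constants $4$ and $6$.
\end{rmrk}

To return to diffeomorphisms, we choose in each class the representative with
\begin{equation}\label{eqGauge}
\phi(0)=0,\qquad\phi'(0)=1,\qquad\phi(1/2)=1/2 .
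\end{equation}
For a continuous $\omega:(0,1/2]\to(0,\infty)$, let $C^\omega(\T)$ be the space normed by $\|\xi\|_\infty+\sup_{t,r}|\xi(t+r)-\xi(t)|/\omega(r)$.

\begin{crl}\label{crlModulus}
If $\liminf_{r\to0}\omega(r)/\sqrt{r\log(1/r)}>0$, then the laws of $\log\phi'$ under $\M$ satisfy the large deviations principle in $C^\omega(\T)$ with good rate function $\I$. Otherwise $\M\big(\log\phi'\in C^\omega(\T)\big)=0$ for every $\sigma$.
\end{crl}

\subsubsection{Sharp asymptotics}

We write $f\sim\sum_ja_j\sigma^{2j}$ if $f=\sum_{j<n}a_j\sigma^{2j}+O(\sigma^{2n})$ for every $n$ as $\sigma\to0$. Smooth means infinitely Fr\'echet differentiable on $E$. For a quadratic form $Q$ on a closed subspace of $H$, $\det Q$ is the Fredholm determinant of the operator which represents $Q$ with respect to $|\cdot|_H$.

\begin{thr}\label{thrSharp}
Let $F:E\to\R$ be continuous.
\begin{enumerate}
\item Suppose that $F\ge-C(1+\|\cdot\|_E)$, and let $G$ be Borel with $|G|\le Ce^{C\|\cdot\|_E}$. Suppose that $J+F$ has a unique minimiser $h$, that $F$ and $G$ are smooth near $h$, and that $Q=D^2(J+F)(h)$ is positive definite on $H$. Then
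\[
e^{(J+F)(h)/\sigma^2}\,\E_\sigma\big[Ge^{-F/\sigma^2}\big]\sim\sum_{j\ge0}a_j\sigma^{2j},\qquad a_0=\frac{G(h)}{\sqrt{\det Q}} .
\]
\item Suppose that $F(0)<0$, that $J$ has a unique minimiser $h\in H$ on $\{F\ge0\}$, and that $F$ is smooth near $h$ with $DF(h)\ne0$. Then $DJ(h)=\mu DF(h)$ for some $\mu>0$. If the restriction $Q_0$ of $D^2(J-\mu F)(h)$ to $H\cap\ker DF(h)$ is positive definite, then
\[
\sigma^{-1}e^{J(h)/\sigma^2}\,\Prob_\sigma(F\ge0)\sim\sum_{j\ge0}b_j\sigma^{2j},\qquad b_0=\frac{1}{|DJ(h)|_{H^*}\sqrt{2\pi\det Q_0}} .
\]
\end{enumerate}
\end{thr}

For the basic observables the hypotheses hold automatically.

\begin{crl}\label{crlCorr}
Let $(s_i,t_i)$ be finitely many chords, which are allowed to cross, and let $l_i\ge0$, $m_i\in\R$. Then part 1 applies to $\E_\sigma\prod_i\Ob(\phi;s_i,t_i)^{l_i/\sigma^2+m_i}$. Part 2 applies to $\Prob_\sigma\big(\Ob(\phi;s,t)\ge x\big)$ for every $x>\pi/\sin\pi(t-s)$.
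\end{crl}

\subsubsection{The measure at a fixed temperature}

\begin{thr}\label{thrOM}
Fix $\sigma>0$. Let $N$ be an admissible norm whose balls around $0$ have positive probability, for example $N=\|\cdot\|_\infty$. Then for every $\psi$ with $\I(\psi)<\infty$,
\[
\lim_{\delta\to0}\frac{\M\big(\phi:\,N(Y_\phi-Y_\psi)\le\delta\big)}{\M\big(\phi:\,N(Y_\phi)\le\delta\big)}=\exp\Big\{-\frac{\I(\psi)-\I(\mathrm{id})}{\sigma^2}\Big\}.
\]
\end{thr}

The four theorems above are derived from the following description of the measure.

\begin{thr}\label{thrRep}
For every $\sigma>0$ the constant $c_\sigma=\int e^{-U/\sigma^2}\d\gamma_\sigma$ is finite, and
\[
\d\Prob_\sigma=c_\sigma^{-1}e^{-U/\sigma^2}\d\gamma_\sigma .
\]
The measure is log-concave: $\Prob_\sigma(\lambda A+(1-\lambda)B)\ge\Prob_\sigma(A)^\lambda\Prob_\sigma(B)^{1-\lambda}$ for compact $A,B$ and $\lambda\in(0,1)$. For $\sigma\le1$, the law of $Y/\sigma$ is within $C\sigma$ of $\gamma_1$ in total variation, and
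\begin{equation}\label{eqDom}
\Prob_\sigma(A)\le C\,\gamma_\sigma(A)^{1/17}\qquad\text{for all Borel }A .
\end{equation}
\end{thr}

\subsection{Organisation of the paper}
Section~\ref{sectMeasure} collects the facts that we need about $\M$ and the Matsumoto--Yor process. Proposition~\ref{prpChart} is proved in Section~\ref{sectAction}. Section~\ref{sectExp} contains an exponential moment bound, which is used in Section~\ref{sectRep} to prove Theorem~\ref{thrRep}. Theorems~\ref{thrFixed} and~\ref{thrLDP} are proved in Section~\ref{sectLDP}, Theorem~\ref{thrSharp} in Section~\ref{sectSharp}, and Theorem~\ref{thrOM} in Section~\ref{sectOM}. Three statements about general Gaussian measures are placed in the Appendix.

\subsection{Preliminaries and notations}\label{sectNotation}
\begin{enumerate}
\item We write $\ds(t)=\min\{t,1-t\}$, so that $w\le C\ds^{-2}$. Constants $C,c$ may change from line to line. For standard facts on Gaussian measures we refer to \cite{Bog}.

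\item Expanding $\int(k'-\frac\pi2k\cot\pi t)^2\ge0$ and integrating by parts gives Hardy's inequality $\int wk^2\le4\int k'^{\,2}$ on $H$. Hence
\begin{equation}\label{eqHardy}
9\int wk^2\le|k|_H^2\le36\int k'^{\,2}\le18J(k).
\end{equation}

\item We have $R'=-2V$ and $R''\ge-4$, and
\begin{equation}\label{eqVR}
0\le V(x)\le2x^2e^{2|x|},\qquad|R(x)|\le\tfrac43|x|^3e^{2|x|}.
\end{equation}
For $y\in E$ we have $|y|\le\|y\|_E\,\ds^{2/5}$, and $w\,\ds^{6/5}$ is integrable. So $U$ is given by a power series which starts at degree three and converges on all of $E$. For an interval $I$ we put $U_I(y)=2\int_IwR(y)$.

\item Since $|k|_H^2\ge4\int k'^{\,2}$, one half of a standard Brownian bridge has the law of $\eta+\eta'$, with $\eta'$ an independent centred Gaussian process. It also has the law of $\eta-\eta'$. Thus any lower semicontinuous norm which is a.s.\ finite on the bridge is a.s.\ finite on $\eta$. In particular $\eta$ is H\"older continuous of every order below $1/2$, so $\eta\in E$.

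\item For $h\in H$, we also write $\langle y,h\rangle_H$ for the measurable linear extension of the inner product to $\gamma_\sigma$-almost all $y$.
\end{enumerate}

\section{Measure construction and the Matsumoto--Yor process}\label{sectMeasure}
\subsection{Schwarzian measure}
Let $\mathcal B$ be the law of a Brownian bridge $\xi$ of variance $\sigma^2$ on $[0,1]$, from $0$ to $0$. Put $\mathsf P_\xi(t)=\int_0^te^\xi\big/\int_0^1e^\xi$. Up to a constant factor, the unquotiented measure of \cite{BLW} is
\[
\d\widetilde{\mathscr M}_{\sigma^2}(\phi)=\exp\Big\{\frac{2\pi^2}{\sigma^2}\int_0^1\phi'^{\,2}\Big\}\d\mathcal B(\xi)\d\Theta,\qquad\phi=\Theta+\mathsf P_\xi,\quad\Theta\in\T .
\]
If $\nu_H$ is the Haar measure of $\SL$, then $\M$ is the finite measure such that
\begin{equation}\label{eqQuot}
\int F\d\widetilde{\mathscr M}_{\sigma^2}=\int\d\M(\phi)\int F(\psi\circ\phi)\d\nu_H(\psi)
\end{equation}
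for all continuous $F\ge0$; see \cite{BLW} and \cite[Section 2.1]{LosevLDP}.

\begin{lmm}\label{lmmGauge}
Let $0<b<b'<1$. There is a continuous $\chi\ge0$, with compact support in $\{0<x<x'<1,\ x<1/4\}$, such that for all Borel $G\ge0$,
\[
\E_\sigma G=\int G(Y_\phi)\,\chi\big(\phi(b),\phi(b')\big)\exp\Big\{\frac{2\pi^2}{\sigma^2}\int_0^1\phi'^{\,2}\Big\}\d\mathcal B(\xi),\qquad\phi=\mathsf P_\xi .
\]
\end{lmm}
\begin{proof}
Take any nonzero $\chi$ of this kind, and put $\tilde\chi(\phi)=\chi(\phi(b)-\phi(0),\phi(b')-\phi(0))$. The group $\SL$ is unimodular and acts simply transitively on positively ordered triples. So $\int\tilde\chi(\psi\circ\phi)\d\nu_H(\psi)$ is a finite positive constant, independent of $\phi$. For bounded continuous $G\ge0$, apply \eqref{eqQuot} to $G(Y_\phi)\tilde\chi(\phi)$, which does not depend on $\Theta$, and rescale $\chi$. Both sides of the claim are then finite measures which agree on such $G$.
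\end{proof}

\subsection{Matsumoto--Yor process}
\begin{prp}[{\cite[Theorem 1.6 and Proposition 1.7]{MY}}]\label{prpMY}
Let $\beta$ be a standard Brownian motion and $z_t=e^{-\beta_t}\int_0^te^{2\beta_s}\d s$. In its own filtration, $(\log z_t)_{t>0}$ is a diffusion with generator $\frac12\partial_x^2+\big(\partial_x\log K_0(e^{-x})\big)\partial_x$, where $K_0$ is the Macdonald function. Given $(z_s)_{s\le t}$, the variable $\beta_t$ has density proportional to $\exp(-z_t^{-1}\cosh x)$.
\end{prp}

The function $u(x)=K_0(e^{-x})$ solves $u''=e^{-2x}u$. So the diffusion is the Doob transform by $u$ of Brownian motion killed at rate $\frac12e^{-2x}$. Taking $g(t)=2\beta_{\sigma^2t/4}$ gives the form that we need.

\begin{crl}\label{crlMY}
Let $g$ be a Brownian motion of variance $\sigma^2$ with $g(0)=0$, let $X(t)=\log\big(e^{-g(t)/2}\int_0^te^g\big)$, and let $0<a<b$. Given $X|_{(0,a]}$, $X(b)$ and $g(b)$, the path $X|_{[a,b]}$ is a Brownian bridge of variance $\sigma^2/4$, weighted by $\exp\{-\frac2{\sigma^2}\int_a^be^{-2X}\}$.
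\end{crl}

Here and below, weighted laws are normalised to be probability measures.

\section{Action functional}\label{sectAction}
\begin{proof}[Proof of Proposition~\ref{prpChart}]
\textbf{Step 1.} We prove that the map is a homeomorphism. We have
\begin{equation}\label{eqY}
Y_\phi(t)=\log\frac{\sin\pi[\phi(t)-\phi(0)]}{\sin\pi t}-\frac12\log\big(\phi'(0)\phi'(t)\big).
\end{equation}
The ratio of sines extends to a positive function on $[0,1]$, equal to $\phi'(0)$ at both ends. In the uniform norm it depends continuously on $\phi\in\Diff^1(\T)$. So $\phi\mapsto Y_\phi$ is a continuous map into $C_0$.

In the gauge \eqref{eqGauge} we have $(-\pi\cot\pi\phi)'=\Ob(\phi;0,\cdot)^2=we^{-2Y}$, and so
\begin{equation}\label{eqInverse}
-\pi\cot\pi\phi(t)=\int_{1/2}^twe^{-2Y}.
\end{equation}
This proves injectivity. Conversely, for any $Y\in C_0$, formula \eqref{eqInverse} defines an increasing bijection $\phi$ of $(0,1)$. With $\mathsf Tf(t)=\frac{\sin\pi t}{\pi}\int_{1/2}^twf$, differentiation gives
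\begin{equation}\label{eqXi}
\log\phi'=-2Y-\log\Big(\sin^2\pi t+\big[\mathsf T(e^{-2Y}-1)-\cos\pi t\big]^2\Big).
\end{equation}
For $t\le1/2$ we have $|\mathsf Tf(t)|\le Ct\int_t^{1/2}|f(s)|s^{-2}\d s$, and symmetrically for $t\ge1/2$. Thus $\mathsf T$ is a bounded operator on $C_0$, and it preserves the property $f=o(\sqrt\ds)$. The argument of the logarithm in \eqref{eqXi} is positive, and equals $1$ at both ends. Hence $\log\phi'$ lies in $C_0$ and depends continuously on $Y$. So $\phi$ is an element of $\Diff^1(\T)$ satisfying \eqref{eqGauge}, and $Y_\phi=Y$.

\medskip
\textbf{Step 2.} We compute the action. It is M\"obius invariant \cite{LosevLDP}, so we keep the gauge \eqref{eqGauge} and write $\xi=\log\phi'$. Suppose that one of $\xi,Y$ lies in $H$. By \eqref{eqY} both are then locally in $H^1$ on $(0,1)$. Moreover $\xi=o(\sqrt\ds)$ at the ends, by \eqref{eqXi} in the case $Y\in H$.

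Put $r=\pi\phi'\cot\pi\phi$ and $\kappa=\pi\cot\pi t$. Then $Y'+\kappa=r-\xi'/2$ and $r'=r\xi'-r^2-\pi^2\phi'^{\,2}$. Therefore
\[
(Y'+\kappa)^2=\tfrac14\xi'^{\,2}-\pi^2\phi'^{\,2}-r' .
\]
Using $\kappa'=-w$, $\kappa^2=w-\pi^2$ and \eqref{eqInverse}, we get
\begin{equation}\label{eqTotalDer}
Y'^{\,2}+wV(Y)=\tfrac14\xi'^{\,2}-\pi^2\phi'^{\,2}+\pi^2-W',\qquad W=\pi(1+\phi')\cot\pi\phi-2(1-Y)\kappa .
\end{equation}
Near $t=0$ write $\phi(t)=t(1+u)$, and let $m=\sup_{[0,t]}|\xi|$. Then $u=O(m)$ and $Y=\log(1+u)-\xi/2+O(t^2)$. So
\[
tW=\frac{1+e^\xi}{1+u}-2+2\log(1+u)-\xi+O(t^2)=O(m^2+t^2)=o(t).
\]
Thus $W\to0$ at $0$, and by symmetry at $1$. Integrating \eqref{eqTotalDer} and using \eqref{eqHardy}, we see that both $\xi$ and $Y$ lie in $H$, and that $J(Y)=\I(\phi)+2\pi^2$. If neither lies in $H$, both sides are infinite.
\end{proof}

\section{Exponential estimates}\label{sectExp}
In this section $\zeta$ is a centred Gaussian element of $E$ whose Cameron--Martin space is a closed subspace of $(H,|\cdot|_H)$. In particular $\E\,\zeta(t)^2\le\ds(t)/4$. We let $I\subset[0,1]$ be an interval, and $g$ a continuous function with $|g|\le\kappa\,\ds^{2/5}$ for some $\kappa\ge0$.

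\begin{lmm}\label{lmmExp}
Let $\rho\in C^1(\R)$ be such that $\rho'(x)-\frac{17}2x$ is nonincreasing, $\rho(0)=0$, and $\rho'(x)=O(x^2)$ near $0$. Then
\[
\log\E\exp\int_Iw\,\rho(g+\zeta)\le\int_Iw\;\E\big[(|\rho|+\rho'^{\,2})(g+\zeta)\big].
\]
\end{lmm}
\begin{proof}
We use the dual form of the Gaussian transport inequality, as in \cite{BG}. Assume that the right-hand side is finite. For $y\in E$ put $f(y)=\int_Iw\rho(g+y)$ and $\bar f(y)=f(y)+\int_Iw\rho'(g+y)^2$. For $k\in H$, the hypothesis on $\rho$ and \eqref{eqHardy} give
\[
f(y+k)-\tfrac12|k|_H^2\le f(y)+\int_Iw\Big[\rho'(g+y)k+\tfrac{17}4k^2-\tfrac92k^2\Big]\le\bar f(y).
\]
So Statement~\ref{stmPL} applies with $u=1$, $f_1=e^{(1-\lambda)f}$ and $f_0=e^{-\lambda\bar f}$. Together with Jensen's inequality it yields $\log\E e^{(1-\lambda)f(\zeta)}\le(1-\lambda)\E\bar f(\zeta)$. Now let $\lambda\to0$ and use Fatou's lemma.
\end{proof}

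\begin{crl}\label{crlExp}
The expectation $\E\exp\{-\frac{17}{16\sigma^2}U_I(g+\sigma\zeta)\}$ is bounded by a constant depending only on $\kappa$ and $\sigma$. If $g=0$ and $\sigma\le1$, it is at most $e^{C\sigma}$.
\end{crl}
\begin{proof}
Apply Lemma~\ref{lmmExp} to $g/\sigma$ and $\rho(x)=-\frac{17}{8\sigma^2}R(\sigma x)$, for which $\rho''\le\frac{17}2$. By \eqref{eqVR}, the expectation inside the integral is at most $C(\kappa,\sigma)\ds^{6/5}$. If $g=0$ and $\sigma\le1$, it is at most $C\sigma\ds^{3/2}$. Both bounds are integrable against $w$.
\end{proof}

\section{Proof of Theorem~\ref{thrRep}}\label{sectRep}
\subsection{Conditional laws}
Let $I=[a,b]\subset(0,1)$. For $y\in C_0$, let $\hh_Iy$ be the continuous function which equals $y$ outside $I$ and solves $\hh''=2w\hh$ inside. Then $\mathrm{id}-\hh_I$ is the orthogonal projection of $H$ onto $H^1_0(I)$. So $\eta^I=\eta-\hh_I\eta$ is Gaussian with Cameron--Martin space $H^1_0(I)$. On $I$, the process $\hh_Iy+\sigma\eta^I$ is a Brownian bridge of variance $\sigma^2/4$ from $y(a)$ to $y(b)$, weighted by $\exp\{-\frac4{\sigma^2}\int_Iw\,Y^2\}$, where $Y$ denotes the path.

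\begin{prp}\label{prpGibbs}
Under $\Prob_\sigma$, given that $Y=y$ outside $(a,b)$, the law of $Y$ is that of $\hh_Iy+\sigma\eta^I$ weighted by $e^{-U_I/\sigma^2}$.
\end{prp}
\begin{proof}
Let $G\ge0$ be a bounded Borel function of $Y|_{[0,b]}$. Let $\widehat G$ be its average when $Y|_I$ is resampled from the stated law. Let $G_1\ge0$ be a bounded Borel function of $Y|_{[b,1]}$. We have to show that $\E_\sigma[GG_1]=\E_\sigma[\widehat GG_1]$.

\medskip
\textbf{Step 1.} We first treat the process of Corollary~\ref{crlMY}. Put $X_0=\log(\pi^{-1}\sin\pi t)$ and $Y^g=X-X_0$. Then $e^{-2X_0}=w$ and $X_0''=-w$. By the Cameron--Martin formula, the conditional law of $Y^g|_I$ is a Brownian bridge of variance $\sigma^2/4$ weighted by
\[
\exp\Big\{-\frac2{\sigma^2}\int_Iw\big(e^{-2Y^g}+2Y^g\big)\Big\}.
\]
Since $e^{-2x}+2x=1+2x^2+R(x)$, this is the stated law. Also, $\int_0^be^g$ is a function of $g(b)$ and $X(b)$. Hence for all Borel $\Psi\ge0$,
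\begin{equation}\label{eqStep1}
\E\Big[G(Y^g)\,\Psi\Big(g(b),\int_0^be^g\Big)\Big]=\E\Big[\widehat G(Y^g)\,\Psi\Big(g(b),\int_0^be^g\Big)\Big].
\end{equation}

\textbf{Step 2.} Next we integrate out $[b,1]$ in Lemma~\ref{lmmGauge}. Let $c=\log\phi'(0)=-\log\int_0^1e^\xi$, so that $\phi(t)=\int_0^te^{c+\xi}$.

The law of $\xi|_{[0,b]}$ has a density with respect to Brownian motion which depends only on $\xi(b)$. Given $\xi|_{[0,b]}$, the rest of $\xi$ is a bridge from $\xi(b)$ to $0$, and $\int_b^1e^\xi$ has a Lebesgue density. To see the latter, write the bridge as a Gaussian multiple of a positive function plus an independent remainder. The integral is a smooth function of that multiple, with positive derivative.

It follows that $c$ has a conditional density which depends on $\xi|_{[0,b]}$ only through $\xi(b)$ and $\int_0^be^\xi$. The conditional law of $\phi|_{[b,1]}$, given $\xi|_{[0,b]}$ and $c$, depends only on these two quantities and $c$. Since $\phi(0)=0$ and $\phi'(0)=\phi'(1)$, the product $G_1\,\chi\,\exp\{\frac{2\pi^2}{\sigma^2}\int_b^1\phi'^{\,2}\}$ is a function of $\phi|_{[b,1]}$. We obtain
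\begin{equation}\label{eqStep2}
\E_\sigma[GG_1]=\int_\R\E\Big[G(Y_\phi)\exp\Big\{\frac{2\pi^2}{\sigma^2}\int_0^b\phi'^{\,2}\Big\}\Psi_c\big(\phi(b),\phi'(b)\big)\Big]\d c .
\end{equation}
Here $\xi$ is now a Brownian motion of variance $\sigma^2$, $\phi(t)=\int_0^te^{c+\xi}$, and $Y_\phi$ is given on $[0,b]$ by \eqref{eqY}. The function $\Psi_c\ge0$ does not depend on $G$, and it vanishes when $\phi(b)\ge1/4$.

\medskip
\textbf{Step 3.} Finally, we remove the weight by Girsanov's theorem. Fix $c$. As long as $\phi<1/4$, put $g=\xi-2\log\cos\pi\phi$. Then
\[
\tan\pi\phi(t)=\pi e^c\int_0^te^g,\qquad Y_\phi=Y^g,\qquad\d g=\d\xi+\theta\d t,\quad\theta=2\pi\phi'\tan\pi\phi .
\]
By It\^o's formula, $\d\theta=\theta\d\xi+\big(\frac{\sigma^2}2\theta+\frac12\theta^2+2\pi^2\phi'^{\,2}\big)\d t$. Hence
\[
\exp\Big\{-\frac1{\sigma^2}\int_0^b\theta\d\xi-\frac1{2\sigma^2}\int_0^b\theta^2\Big\}=\frac{e^{-\theta(b)/\sigma^2}}{\cos\pi\phi(b)}\exp\Big\{\frac{2\pi^2}{\sigma^2}\int_0^b\phi'^{\,2}\Big\}.
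\]
Stop $\theta$ when $\phi$ reaches $1/4$ or $\phi'$ reaches $n$. The stopped drift is bounded, so Girsanov's theorem applies, and the stopping time can be read off from $g$. Let $n\to\infty$ by monotone convergence. The pair $(\phi(b),\phi'(b))$ is a function of $c$, $g(b)$ and $\int_0^be^g$. So for each $c$ the expectation in \eqref{eqStep2} takes the form of the left-hand side of \eqref{eqStep1}, with $\Psi$ independent of $G$. Therefore we may replace $G$ by $\widehat G$.
\end{proof}

\subsection{Identification of the measure}
\begin{proof}[Proof of Theorem~\ref{thrRep}]
Corollary~\ref{crlExp} gives $c_\sigma<\infty$. By Lemma~\ref{lmmGauge}, formula \eqref{eqY} and the H\"older continuity of the bridge, $\Prob_\sigma$-almost every $y$ satisfies $|y|\le\kappa\,\ds^{2/5}$ for some $\kappa$. Fix such a $y$, take $I=[a,1-a]$, and put
\[
Y^a=\hh_Iy+\sigma\eta^I=\sigma\eta+\hh_I(y-\sigma\eta).
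\]
By the maximum principle,
\[
|\hh_Iy|\le\kappa\,\ds^{2/5},\qquad|Y^a-\sigma\eta|\le(\kappa+\sigma\|\eta\|_E)\min\{a,\ds\}^{2/5}.
\]
So as $a\to0$, almost surely $Y^a\to\sigma\eta$ uniformly, and $U_I(Y^a)\to U(\sigma\eta)$ by dominated convergence. By Corollary~\ref{crlExp}, the variables $e^{-U_I(Y^a)/\sigma^2}$ are bounded in $L^{17/16}$, hence uniformly integrable. Thus for bounded continuous $G$ on $C_0$,
\[
\frac{\E\big[G(Y^a)e^{-U_I(Y^a)/\sigma^2}\big]}{\E\big[e^{-U_I(Y^a)/\sigma^2}\big]}\longrightarrow c_\sigma^{-1}\int Ge^{-U/\sigma^2}\d\gamma_\sigma .
\]
By Proposition~\ref{prpGibbs}, the $\Prob_\sigma$-average over $y$ of the left-hand side is $\E_\sigma G$ for every $a$. Bounded convergence gives the formula for $\Prob_\sigma$.

Let $\sigma\le1$ and $f=-U(\sigma\eta)/\sigma^2$. Then $|f|\le C\sigma\|\eta\|_E^3e^{2\|\eta\|_E}$, so $\|f\|_{L^{17}}\le C\sigma$ by Fernique's theorem. Also $\|e^f\|_{L^{17/16}}\le C$ by Corollary~\ref{crlExp}, and $c_\sigma\ge e^{\E f}\ge1/C$. H\"older's inequality gives \eqref{eqDom}. It also gives $\E|e^f-1|\le\E\big[|f|(1+e^f)\big]\le C\sigma$, which implies the total variation bound. Log-concavity is contained in Lemma~\ref{lmmBM} below.
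\end{proof}

\section{Large deviations}\label{sectLDP}
\subsection{Fixed temperature}
The identity $V(x+z)-V(x)-V'(x)z=e^{-2x}V(z)$ shows that, for $y\in E$ and $k\in H$,
\begin{equation}\label{eqBregman}
\tfrac12|k|_H^2+U(y+k)-U(y)-DU(y)k=J_y(k):=2\int_0^1\big[k'^{\,2}+we^{-2y}V(k)\big].
\end{equation}
By Theorem~\ref{thrRep} and the Cameron--Martin formula, for $h\in H$ and Borel $G\ge0$,
\begin{equation}\label{eqShift}
\E_\sigma G=c_\sigma^{-1}\int G(h+y)\exp\Big\{-\frac{\langle y,h\rangle_H+\frac12|h|_H^2+U(h+y)}{\sigma^2}\Big\}\d\gamma_\sigma(y).
\end{equation}

\begin{lmm}\label{lmmBM}
Let $\lambda\in(0,1)$, and let $A,B,S$ be Borel sets with $\lambda A+(1-\lambda)B\subset S$. Suppose that $\lambda J_y(k)-J_y(\lambda k)\ge m$ whenever $y\in B\cap E$, $k\in H$ and $y+k\in A$. Then
\[
\Prob_\sigma(A)^\lambda\,\Prob_\sigma(B)^{1-\lambda}\le e^{-m/\sigma^2}\,\Prob_\sigma(S).
\]
The value $m=0$ is always allowed.
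\end{lmm}
\begin{proof}
By \eqref{eqBregman},
\[
\lambda U(y+k)+(1-\lambda)U(y)-U(y+\lambda k)+\tfrac{\lambda(1-\lambda)}2|k|_H^2=\lambda J_y(k)-J_y(\lambda k).
\]
So Statement~\ref{stmPL} applies to $\gamma_\sigma$, whose Cameron--Martin norm is $|\cdot|_H/\sigma$, with
\[
f_1=\mathbf 1_Ae^{-U/\sigma^2},\qquad f_0=\mathbf 1_Be^{-U/\sigma^2},\qquad u=\mathbf 1_Se^{-(U+m)/\sigma^2}.
\]
The last claim holds because $V$ is convex and $V(0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thrFixed}]
Put $\beta=\Ls(B)$. Since $B$ is bounded, Theorem~\ref{thrRep} shows that $\beta>0$.

\medskip
\textbf{Left inequality.} For $\lambda\in(0,1)$ we have $V(\lambda x)\le\lambda^2V(x)$ if $x\le0$, by the power series of $V$. If $x\ge0$, then $V(\lambda x)\le2\lambda^2x^2$. By Hardy's inequality,
\[
J(\lambda k)\le\lambda^2\Big(J(k)+4\int wk^2\Big)\le9\lambda^2J(k).
\]
Since $\lambda V(k)-V(\lambda k)\ge0$ pointwise, for $y\in B\cap E$ we get
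\[
\lambda J_y(k)-J_y(\lambda k)\ge e^{-2\delta}\big(\lambda J(k)-J(\lambda k)\big)\ge\lambda(1-9\lambda)e^{-2\delta}J(k).
\]
Let $j$ be a finite number with $36\beta^2<j\le e^{-2\delta}\inf_{A-B}J$. If there is none, there is nothing to prove. For $\lambda<1/9$, Lemma~\ref{lmmBM} with $S=C_0$ gives
\[
\lambda\Ls(A)^2+\beta^2\ge\lambda(1-9\lambda)j .
\]
Taking $\lambda=\beta/(3\sqrt j)<1/18$, we obtain $\Ls(A)^2\ge j-6\beta\sqrt j\ge(\sqrt j-6\beta)^2$.

\medskip
\textbf{Right inequality.} Let $h\in H$ with $h+B\subset A$. We may assume that $h\ne0$. Put $\Lambda(y)=\langle y,h\rangle_H+DU(y)h$. By \eqref{eqBregman} and \eqref{eqShift}, for every $s\in\R$,
\[
\Prob_\sigma(B+sh)=\E_\sigma\Big[\mathbf 1_B\,e^{-(s\Lambda(Y)+J_Y(sh))/\sigma^2}\Big]\ge e^{-e^{2\delta}J(sh)/\sigma^2}\,\E_\sigma\big[\mathbf 1_Be^{-s\Lambda/\sigma^2}\big].
\]
For $\lambda>0$, H\"older's inequality gives
\[
\Prob_\sigma(B)^{1+\lambda}\le\E_\sigma\big[\mathbf 1_Be^{-\Lambda/\sigma^2}\big]^\lambda\;\E_\sigma\big[\mathbf 1_Be^{\lambda\Lambda/\sigma^2}\big].
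\]
We bound the two factors using $s=1$ and $s=-\lambda$, and $\Prob_\sigma(B-\lambda h)\le1$. With $j=e^{2\delta}J(h)$ this gives
\[
\Ls(B+h)^2\le j+\beta^2+\frac{\beta^2}\lambda+\frac{e^{2\delta}J(-\lambda h)}\lambda .
\]
Take $\lambda=\beta/(3\sqrt j)$. Since $2\|h\|_\infty\le\|h'\|_{L^2}\le\sqrt{j/2}$ and $\beta\le1$, we have $2\lambda\|h\|_\infty<1/4$. By \eqref{eqVR} and Hardy's inequality,
\[
J(-\lambda h)\le\lambda^2(1+8e^{1/4})J(h)\le12\lambda^2J(h).
\]
Hence $\Ls(A)^2\le\Ls(B+h)^2\le j+\beta^2+7\beta\sqrt j\le(\sqrt j+4\beta)^2$.
\end{proof}

\subsection{Admissible norms}
\begin{proof}[Proof of Theorem~\ref{thrLDP}]
The measures $\Prob_\sigma$ and $\gamma_\sigma$ are equivalent, and $C_N$ is a Borel linear subspace. By the Gaussian zero--one law, $N(\eta)<\infty$ a.s. Thus $\Prob_\sigma(C_N)=1$ for all $\sigma$.

By \eqref{eqDom}, we can choose $M$ so that $B=\{N\le M\sigma\}$ has $\Prob_\sigma(B)\ge1/2$ for all $\sigma\le1$. Then $\Ls(B)\le\sigma$, and Theorem~\ref{thrFixed} with $\delta=M\sigma$ gives part 1.

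A sequence on which $J$ is bounded has a subsequence which converges weakly in $H$, by \eqref{eqHardy}. This subsequence converges with respect to $N$, by Statement~\ref{stmCompact}. The convex continuous function $J$ on $H$ is weakly lower semicontinuous. So its level sets are compact in $(C_N,N)$, and $\inf_{A^{+\delta}}J\to\inf_{\overline A}J$ as $\delta\to0$. Every point of $A^\circ$ lies in $A^{-\delta}$ for small $\delta$. Letting $\sigma\to0$ in part 1 now gives part 2.

For part 3, apply part 1 to $\eps A$ and divide by $\eps$. We have $(\eps A)^{\pm M\sigma}=\eps A^{\pm M\sigma/\eps}$. The functions $\eps^{-2}J(\eps k)$ are at least $|k|_H^2/18$, and they converge to $\frac12|k|_H^2$ uniformly on bounded subsets of $H$. The same compactness argument finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{crlModulus}]
For the first claim it is enough to treat $\omega(r)=\sqrt{r\log(e/r)}$, since this space embeds continuously into the others. The corresponding norm $N$ on $[0,1]$ is finite on the Brownian bridge, so it is admissible. By the contraction principle, it remains to check that \eqref{eqXi} is continuous with respect to $N$.

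Products and compositions with smooth functions are continuous in this norm, so we only need $\mathsf T$ to be bounded. Let $f\in C_0$ with $N(f)\le1$, so that $|f|\le\omega(\ds)$. Since $\omega(s)/\sqrt s$ decreases, $\int_t^{1/2}\omega(s)s^{-2}\d s\le2\omega(t)/t$. Therefore $|(\mathsf Tf)'|\le C\omega(\ds)/\ds$. The integral of this bound over any interval of length $r$ is at most $C\int_0^r\omega(s)s^{-1}\d s\le C\omega(r)$, as required.

For the second claim, L\'evy's theorem \cite[Theorem 1.1.1]{CR} shows that for the bridge $\xi$,
\[
\lim_{r\to0}\ \sup_{t}\frac{|\xi(t+r)-\xi(t)|}{\sqrt{2r\log(1/r)}}=\sigma\qquad\text{a.s.}
\]
A change of representative adds a Lipschitz function to $\log\phi'$, which does not affect this limit. By Lemma~\ref{lmmGauge}, the limit holds for $\log\phi'$ $\M$-almost everywhere.
\end{proof}

\section{Proof of Theorem~\ref{thrSharp}}\label{sectSharp}
The norm $\|\cdot\|_E$ is admissible and $\Prob_\sigma(E)=1$, so Theorem~\ref{thrLDP} holds in $E$. This allows us to localise in a topology in which $U$ is smooth. Let $O$ be a small open ball around $0$ in $E$.

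\begin{proof}[Proof of part 1]
By \eqref{eqDom} and Fernique's theorem, $\Prob_\sigma(\|Y\|_E>t)\le Ce^{-ct^2/\sigma^2}$. So for large $M$, the region $\|Y\|_E>M$ contributes at most $e^{-cM^2/\sigma^2}$ to the expectation. On the closed set $\{\|y\|_E\le M\}\setminus(h+O)$, the function $G$ is bounded and $F$ is bounded below. The infimum of $J+F$ over this set exceeds $(J+F)(h)$, by uniqueness and compactness of level sets. By Varadhan's upper bound \cite[Lemma 4.3.6]{DZ}, the complement of $h+O$ therefore contributes $O(e^{-((J+F)(h)+c)/\sigma^2})$.

At the minimiser, $\langle k,h\rangle_H=-D(U+F)(h)k$ for all $k\in H$. So the same identity holds with $\gamma_\sigma$-almost every $y$ in place of $k$. By \eqref{eqShift}, the contribution of $h+O$ is
\begin{equation}\label{eqLocal}
c_\sigma^{-1}e^{-(J+F)(h)/\sigma^2}\int_OG(h+y)e^{-\Phi(y)/\sigma^2}\d\gamma_\sigma(y),
\end{equation}
where $\Phi(y)=(U+F)(h+y)-(U+F)(h)-D(U+F)(h)y$. Statement~\ref{stmLaplace} expands the integral, with leading term $G(h)/\sqrt{\det Q}$. The case $F=0$, $G=1$, $h=0$ shows that $c_\sigma$ also has an expansion in $\sigma^2$, with leading term $1$. Dividing the two expansions proves the claim.
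\end{proof}

\begin{proof}[Proof of part 2]
Since $H$ is dense in $E$, $DF(h)$ does not vanish on $H$. So $DJ(h)=\mu DF(h)$ with a Lagrange multiplier $\mu\ge0$ satisfying $\mu F(h)=0$. The only critical point of $J$ is $0\ne h$. Thus $\mu>0$ and $F(h)=0$. As before, the part of $\{F\ge0\}$ outside $h+O$ is exponentially negligible.

Let $\ell=\mu DF(h)\in E^*$, $L=|\ell|_{H^*}$ and $E_0=\ker\ell$. Let $\mathsf e\in H$ be the unit vector with $\ell=L\langle\cdot,\mathsf e\rangle_H$ on $H$. Under $\gamma_\sigma$ the path is $y+x\mathsf e$. Here $x$ is normal with variance $\sigma^2$, and $y/\sigma$ is an independent Gaussian element of $E_0$ with Cameron--Martin space $H\cap E_0$.

By the implicit function theorem, in $O$ the condition $F(h+y+x\mathsf e)\ge0$ reads $x\ge\vartheta(y)$. The function $\vartheta$ is smooth on a neighbourhood of $0$ in $E_0$, and
\[
\vartheta(0)=0,\qquad D\vartheta(0)=0,\qquad L\,D^2\vartheta(0)=-\mu D^2F(h)|_{E_0}.
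\]
By \eqref{eqShift}, the probability of $\{F\ge0\}\cap(h+O)$ equals
\[
\frac{e^{-J(h)/\sigma^2}}{c_\sigma\sqrt{2\pi}\,\sigma}\;\E\int_{x\ge\vartheta(y)}\mathbf 1_O(y+x\mathsf e)\exp\Big\{-\frac{Lx+\frac12x^2+\Phi_h(y+x\mathsf e)}{\sigma^2}\Big\}\d x,
\]
where the expectation is over $y$, and $\Phi_h(v)=U(h+v)-U(h)-DU(h)v$.

Substitute $x=\vartheta(y)+|z|^2/(2L)$ with $z\in\R^2$. This replaces $\d x$ by $\d z/(2\pi L)$, and produces the Gaussian factor $e^{-|z|^2/2\sigma^2}$. The probability becomes
\[
\frac{\sigma\,e^{-J(h)/\sigma^2}}{c_\sigma\sqrt{2\pi}\,L}\;\E\Big[\mathbf 1_O(y+x\mathsf e)\,e^{-\Phi(y,z)/\sigma^2}\Big],\qquad\Phi(y,z)=L\vartheta(y)+\tfrac12x^2+\Phi_h(y+x\mathsf e),
\]
where $z/\sigma$ is now an independent standard Gaussian vector in $\R^2$. The function $\Phi$ is smooth and vanishes at $0$ together with its derivative. Its Hessian at $0$ is $D^2(U-\mu F)(h)$ in the variable $y$, and has no other entries. Statement~\ref{stmLaplace} on $E_0\times\R^2$ completes the proof.
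\end{proof}

\begin{proof}[Proof of Corollary~\ref{crlCorr}]
Let $X=Y+\log(\pi^{-1}\sin\pi t)=-\log\Ob(\phi;0,\cdot)$. For $0<s<t<1$, formula \eqref{eqInverse} gives
\[
-\log\Ob(\phi;s,t)=X(s)+X(t)+\log\int_s^te^{-2X}.
\]
So for every chord, $-\log\Ob$ is a smooth, Lipschitz and convex function of $Y\in C_0$.

In the first case take $F=-\sum l_i\log\Ob(\phi;s_i,t_i)$, which is convex. In the second take $F=\log\Ob(\phi;s,t)-\log x$. This function is concave and unbounded above, so $DF$ never vanishes. In both cases the minimiser exists by compactness of level sets. Its uniqueness and nondegeneracy follow from $D^2J(h)(k,k)\ge4\int k'^{\,2}$.
\end{proof}

\section{Proof of Theorem~\ref{thrOM}}\label{sectOM}
\begin{proof}
Let $h=Y_\psi\in H$ and $B_\delta=\{N\le\delta\}$. Write $\E^\delta$ for the expectation under $\gamma_\sigma(\,\cdot\,|B_\delta)$. With $\ell(y)=\langle y,h\rangle_H+DU(h)y$ and $\Phi_h$ as above, \eqref{eqShift} gives
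\[
\frac{\Prob_\sigma(h+B_\delta)}{\Prob_\sigma(B_\delta)}=e^{-J(h)/\sigma^2}\,\frac{\E^\delta e^{-(\ell+\Phi_h)/\sigma^2}}{\E^\delta e^{-U/\sigma^2}}.
\]
Put $S(y)=\int w|y|^3$. We have $\Phi_h(y)=2\int w\big[(e^{-2h}-1)V(y)+R(y)\big]$. So for $\|y\|_\infty\le1$ and $\eps\in(0,1)$,
\[
|U(y)|+|\Phi_h(y)|\le C_h\int w\big(|h|y^2+|y|^3\big)\le C_h\big(\eps^2S(h)+2\eps^{-1}S(y)\big).
\]
By the Cauchy--Schwarz and Jensen inequalities, it is enough to show that for every $q>0$,
\begin{equation}\label{eqOMGoal}
\E^\delta e^{q|\ell|}\to1\quad\text{and}\quad\E^\delta e^{qS}\to1\qquad\text{as }\delta\to0 .
\end{equation}

We use the Gaussian correlation inequality \cite{Royen}: closed symmetric convex sets $A,B$ satisfy $\gamma_\sigma(A\cap B)\ge\gamma_\sigma(A)\gamma_\sigma(B)$. Applied to sublevel sets, it gives $\E^\delta e^f\le\int e^f\d\gamma_\sigma$ for every even, convex and continuous $f$ on $E$. By Fatou's lemma this extends to $f=q|\ell'|$, for any measurable linear functional $\ell'$.

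Choose $\ell_n\in C_0^*$ with $\ell_n\to\ell$ in $L^2(\gamma_\sigma)$. Each $\ell_n$ tends to $0$ uniformly on $B_\delta$ as $\delta\to0$. So $\limsup_\delta\E^\delta e^{q|\ell|}\le\int e^{q|\ell-\ell_n|}\d\gamma_\sigma$, which tends to $1$ as $n\to\infty$.

Next, let $\rho_r$ be the even convex $C^1$ function which equals $|x|^3$ on $[-r,r]$ and is affine on each side of this interval. For $\delta\le r$ we have $S=\int w\rho_r(y)$ on $B_\delta$. If $6qr\sigma^2\le17/2$, then Lemma~\ref{lmmExp} gives
\[
\log\E^\delta e^{qS}\le\int w\;\E\big[q\rho_r(\sigma\eta)+q^2\sigma^2\rho_r'(\sigma\eta)^2\big].
\]
Since $\rho_r\le|x|^3$ and $|\rho_r'|\le3x^2$, the right-hand side tends to $0$ as $r\to0$, by dominated convergence. This proves \eqref{eqOMGoal}.
\end{proof}

\appendix
\section{Appendix}
The statements below are standard in substance, and we include their proofs. Throughout, $\zeta$ is a centred Gaussian element of a separable Banach space $\mathcal E$, with Cameron--Martin space $(\mathcal H,|\cdot|)$. The first is a form of the Pr\'ekopa--Leindler inequality of Feyel and \"Ust\"unel \cite{FU}.

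\begin{stm}\label{stmPL}
Let $\lambda\in(0,1)$, and let $u,f_0,f_1\ge0$ be Borel functions on $\mathcal E$. Suppose that for all $y\in\mathcal E$ and $k\in\mathcal H$,
\[
u(y+\lambda k)\ge f_1(y+k)^\lambda f_0(y)^{1-\lambda}e^{-\lambda(1-\lambda)|k|^2/2}.
\]
Then $\E u(\zeta)\ge\big(\E f_1(\zeta)\big)^\lambda\big(\E f_0(\zeta)\big)^{1-\lambda}$.
\end{stm}
\begin{proof}
We may assume that $f_0,f_1$ are bounded and $u(\zeta)$ is integrable. Write $\zeta=\sum_ig_ie_i$, with $(e_i)$ an orthonormal basis of $\mathcal H$ and $g_i$ independent standard normal variables. Fix $(g_i)_{i>n}$. After multiplication by the Gaussian density of $(g_1,\dots,g_n)$, the three functions satisfy the hypothesis of the Pr\'ekopa--Leindler inequality on $\R^n$. So the claim holds for conditional expectations given $(g_i)_{i>n}$. As $n\to\infty$ these converge to the expectations, by reverse martingale convergence and Kolmogorov's zero--one law.
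\end{proof}

\begin{stm}\label{stmCompact}
Let $N$ be a lower semicontinuous extended norm on $\mathcal E$ with $N(\zeta)<\infty$ a.s. Then $N$ is finite on $\mathcal H$, and $N(k_n-k)\to0$ whenever $k_n\to k$ weakly in $\mathcal H$.
\end{stm}
\begin{proof}
By the Hahn--Banach theorem and separability, $N=\sup_{\ell\in T}|\ell|$ for a countable set $T\subset\mathcal E^*$. The Gaussian process $(\ell(\zeta))_{\ell\in T}$ is a.s.\ bounded. By Sudakov's minoration \cite[Theorem 3.18]{LT}, $T$ is totally bounded for the norm $\|\ell(\zeta)\|_{L^2}=|\ell|_{\mathcal H^*}$. A weakly convergent sequence converges uniformly on such a set.
\end{proof}

\begin{stm}\label{stmLaplace}
Let $\Phi,G$ be smooth near $0\in\mathcal E$, with $\Phi(0)=0$ and $D\Phi(0)=0$. Put $q(y)=D^2\Phi(0)(y,y)$, and suppose that $Q=|\cdot|^2+q$ is positive definite on $\mathcal H$. Then for every sufficiently small open neighbourhood $O$ of $0$,
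\[
\E\big[\mathbf 1_O(\sigma\zeta)\,G(\sigma\zeta)\,e^{-\Phi(\sigma\zeta)/\sigma^2}\big]\sim\sum_{j\ge0}a_j\sigma^{2j},\qquad a_0=G(0)(\det Q)^{-1/2}.
\]
\end{stm}
\begin{proof}
Since $q$ is continuous on $\mathcal E$, it is represented on $\mathcal H$ by a trace class operator \cite[Chapter I, Theorem 4.6]{Kuo}. Its eigenvalues satisfy $\inf_i\kappa_i>-1$, and in an eigenbasis $q(\zeta)=\sum\kappa_ig_i^2$. So $\E e^{-pq(\zeta)/2}=\prod_i(1+p\kappa_i)^{-1/2}$ is finite for $p=1$ and for some $p>1$. By H\"older's inequality and Fernique's theorem, $\E e^{-q(\zeta)/2+2\eps\|\zeta\|^2}<\infty$ for some $\eps>0$.

Put $\Xi=\sigma^{-2}\Phi(\sigma\zeta)-\frac12q(\zeta)$. If $O$ is small, then $|\Xi|\le C\sigma\|\zeta\|^3\le\eps\|\zeta\|^2$ whenever $\sigma\zeta\in O$. So the region $\|\zeta\|>\sigma^{-1/4}$ contributes $O(e^{-\eps/\sqrt\sigma})$. On its complement, for small $\sigma$, we have $\sigma\zeta\in O$ and $|\Xi|\le1$. Taylor's formula in $\sigma$ then gives
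\[
G(\sigma\zeta)e^{-\Xi}=\sum_{j<2n}\sigma^jP_j(\zeta)+O\big(\sigma^{2n}(1+\|\zeta\|)^{6n}\big).
\]
Here $P_j$ are continuous polynomials with $P_0=G(0)$ and $P_j(-y)=(-1)^jP_j(y)$. Multiply by $e^{-q(\zeta)/2}$ and take expectations. The odd terms vanish, and $a_j=\E[P_{2j}(\zeta)e^{-q(\zeta)/2}]$.
\end{proof}

\end{document}
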